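# Cross-validation for reconstruction in supervised learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-validation estimates the prediction error of a kernel method. Whether the parameter it selects is also good in the reproducing kernel Hilbert space (reconstruction) norm has remained open. We prove that gradient descent, stopped by ordinary hold-out or $V$-fold cross-validation, attains the smallest error along its path, up to a constant factor and a parametric remainder. This holds for every target, and simultaneously in all power norms between the prediction and the reconstruction norm. We require nondegenerate noise and a regularity condition on the spectrum, which holds for polynomial decay. That condition is necessary and sufficient for optimality in prediction to imply optimality in reconstruction. The bound extends to targets outside the Hilbert space. For kernel ridge regression it fails by a power of the sample size, and for irregular spectra hold-out can be inconsistent.

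## 1. Introduction

Consider the regression model

$$Y_i=f_\rho(X_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$

with i.i.d. pairs $(X_i,Y_i)$, conditionally centered noise, and an unknown design distribution $\rho_X$. An estimator $\hat f$ in a reproducing kernel Hilbert space $\mathcal H$ can be judged by its prediction error $\|\hat f-f_\rho\|_{L^2(\rho_X)}$ or by its reconstruction error $\|\hat f-f_\rho\|_{\mathcal H}$. The second is the quantity of interest in inverse regression, where $f_\rho$ is the image of the unknown under a linear operator [5]. For Sobolev kernels it measures the error in the derivatives.

We study paths $(f_t)_{t\ge0}$ of regularized estimators, where $1/t$ is the regularization parameter. Our main example is gradient descent after $t$ steps. Optimal rates for an *a priori* choice of $t$ are known for prediction [6], for reconstruction [5], and for targets outside $\mathcal H$ [9, 21]. In practice $t$ is chosen by cross-validation, whose theory covers prediction [7].

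Blanchard, Mathé and Mücke [4] point out the resulting gap: many parameters might predict well while only a few reconstruct well, and a validation error need not tell them apart. Mücke [16] states the optimality of hold-out in stronger norms as an open problem. Both papers use Lepskiĭ's balancing principle instead. The rule of [4] adapts in both norms to general source conditions. It needs bounds on the noise and a confidence level as inputs, and it loses a factor $(\log\log n)^3$. Later work gives a balancing rule for ridge regression that adapts in several norms [13], and discrepancy principles for prediction [8, 17]. These results attain rates over smoothness classes. They do not compare the selected estimator with the best one for the target at hand.

More is known when the operator is given. For Tikhonov regularization, the dependence of the optimal parameter on the loss was studied in [20, 14]. Rates for predictive risk estimation and generalized cross-validation were obtained in [11, 10]. Closest to our deterministic argument is the work of Blanchard, Hoffmann and Reiß [3]. They transfer bias and variance bounds from the weak to the strong norm in a Gaussian sequence model, for a residual-based stopping rule and under a spectral condition similar to ours. Under random design, exact prediction error curves are derived in [12], for power-law spectra and with conditions on the eigenfunctions.

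Our main result answers the question raised in [4, 16]. Suppose that $f_\rho\in\mathcal H$, that the noise is nondegenerate, and that the spectrum is regular in the sense of Definition 1. Let $\hat t\le n$ be the cross-validated stopping time of gradient descent. Then with probability at least $1-\eta$,

$$\|f_{\hat t}-f_\rho\|\le C\min_{t\le n}\|f_t-f_\rho\|+C\,\frac{\log^{p}(e/\eta)}{\sqrt n}\tag{1.2}$$

simultaneously for the prediction norm, the reconstruction norm and all power norms in between (Theorem 4.1). The minimum on the right is the realized one. No source condition and no assumption on the eigenfunctions is needed. For regular spectra this yields the bound of [4] in expectation, with no logarithmic factor and no knowledge of the noise. The theorem also covers bounded targets outside $\mathcal H$.

We also determine where this phenomenon ends.

- Regularity is necessary and sufficient for every stopping time that predicts well to reconstruct well. Among spectra with bounded ratios of consecutive eigenvalues, cross-validation is optimal in both norms as soon as any stopping time is (Theorem 5.1).
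- For ridge regression, cross-validation attains the optimal rates up to the saturation level of the prediction error. Beyond it, the reconstruction error loses a power of $n$ (Theorem 4.3).
- For an irregular spectrum, hold-out can be inconsistent in $\mathcal H$ even for a very smooth target (Proposition 5.2).

The main tool is a two-sided bound on the realized error and on the validation error along the whole path. Its lower half continues into the overfitting regime, where the empirical and population operators cannot be compared.

Section 2 fixes the framework, and Section 3 isolates the deterministic argument. Section 4 contains the bounds for cross-validation and Section 5 the converse results. The probabilistic estimates are in the appendices.

## 2. Mathematical framework

### 2.1. Operators and norms

Let $\mathcal H$ be separable with measurable kernel $K$, rescaled so that $K(x,x)\le1$, and write $K_x=K(x,\cdot)$. For a sample $(\mathbf x,\mathbf y)$ of size $m$, set

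$$B=\mathbb E[K_X\otimes K_X],\qquad B_{\mathbf x}=\frac1m\sum_iK_{x_i}\otimes K_{x_i},\qquad T_{\mathbf x}^*\mathbf y=\frac1m\sum_iy_iK_{x_i}.$$

We assume that $B$ has infinite rank. Since $K_X\perp\ker B$ almost surely, we may replace $\mathcal H$ by $(\ker B)^\perp$. Let $\mu_1\ge\mu_2\ge\dots>0$ be the eigenvalues of $B$, so that $\sum_j\mu_j\le1$. Let $\varphi_j$ be corresponding eigenfunctions, orthonormal in $L^2(\rho_X)$.

For $g=\sum_jg_j\varphi_j$ and $\gamma\ge0$, define the power norms

$$\|g\|_\gamma^2=\sum_j\mu_j^{-\gamma}g_j^2 .$$

Thus $\|\cdot\|_0$ is the prediction norm and $\|\cdot\|_1$ is the norm of $\mathcal H$. The norm $\|B^s\cdot\|_{\mathcal H}$ of [4] corresponds to $\gamma=1-2s$.

For $g\in\mathcal H$ put $|g|_\lambda=\|(B+\lambda)^{1/2}g\|_{\mathcal H}$. For $\gamma\in[0,1]$, the inequalities $s/(1+s)\le s^\gamma\le1+s$ give

$$\lambda^{-\gamma}\sum_j\frac{\lambda}{\lambda+\mu_j}g_j^2\;\le\;\|g\|_\gamma^2\;\le\;\lambda^{-\gamma}|g|_\lambda^2 ,\tag{2.1}$$

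where the first inequality does not require $g\in\mathcal H$.

### 2.2. Regularization

For integers $t\ge0$ let

$$f_t=g_t(B_{\mathbf x})T_{\mathbf x}^*\mathbf y,\qquad g_t(\mu)=\frac{1-r_t(\mu)}{\mu}.$$

We consider two residual functions.

- *Gradient descent* has $r_t(\mu)=(1-\mu)^t$. Equivalently, $f_0=0$ and $f_{t+1}=f_t+m^{-1}\sum_i(y_i-f_t(x_i))K_{x_i}$.
- *Ridge regression* has $r_t(\mu)=(1+t\mu)^{-1}$.

In both cases $r_t$ is nonincreasing in $t$, and for $\mu\in[0,1]$,

$$\tfrac12\min(1,t\mu)\le1-r_t(\mu)\le\min(1,t\mu),\qquad 0\le r_t(\mu)\le(1+t\mu)^{-1}.\tag{2.2}$$

For $f_\rho=\sum_j\theta_j\varphi_j$ define

$$u_t=\sum_jr_t(\mu_j)\theta_j\varphi_j,\qquad \bar f_t=f_\rho-u_t\in\mathcal H,\qquad \mathcal A_\gamma(t)=\|u_t\|_\gamma^2 .$$

The approximation error $\mathcal A_\gamma$ is nonincreasing. By (2.2),

$$\mathcal A_\gamma(t)\le t^{\gamma-\beta}\|f_\rho\|_\beta^2\qquad(t\ge1,\ 0\le\beta-\gamma\le2).\tag{2.3}$$

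### 2.3. Effective dimension and regular spectra

The effective dimension $\mathcal N(\lambda)=\operatorname{Tr}[(B+\lambda)^{-1}B]\le1/\lambda$ is the sum of

$$\mathcal N_0(\lambda)=\sum_j\frac{\mu_j^2}{(\mu_j+\lambda)^2}\qquad\text{and}\qquad\mathcal N_1(\lambda)=\sum_j\frac{\lambda\mu_j}{(\mu_j+\lambda)^2}.$$

These govern the variance in the norms $\|\cdot\|_0$ and $\|\cdot\|_1$, respectively.

**Definition 1.** The spectrum is *$\delta$-regular* if $\min(\mathcal N_0,\mathcal N_1)\ge\delta\mathcal N$ on $(0,1]$. It is *regular* if this holds for some $\delta>0$.

Since $-\lambda\mathcal N'(\lambda)=\mathcal N_1(\lambda)$, this is equivalent to

$$L^\delta\mathcal N(\lambda)\le\mathcal N(\lambda/L)\le L^{1-\delta}\mathcal N(\lambda)\qquad(0<\lambda\le1\le L).\tag{2.4}$$

Spectra with $\mu_j\asymp j^{-1/b}$ and $0<b<1$ are regular, since both sums are then of order $\lambda^{-b}$. Geometric spectra are not, since $\mathcal N_1$ stays bounded.

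**Lemma 1.** *Let the spectrum be $\delta$-regular and put $q=8^{1/\delta}$. For $\lambda\le1$, at least $\mathcal N(\lambda)/2$ eigenvalues lie in $[\lambda/q,q\lambda]$.*

*Proof.* Eigenvalues above $q\lambda$ exist only if $q\lambda<1$. Their number is then at most $2\mathcal N(q\lambda)\le\mathcal N(\lambda)/4$. Those below $\lambda/q$ contribute at most $2\mathcal N(\lambda/q)/q\le\mathcal N(\lambda)/4$ to $\mathcal N(\lambda)$. Every eigenvalue contributes at most one. ∎

## 3. A deterministic transfer principle

Fix $n$ and an integer $\tau\ge1$. Define the estimation error and the total error by

$$\mathcal S_\gamma(t)=\frac{t^\gamma\mathcal N(1/t)}{n},\qquad \mathcal R_\gamma(t)=\mathcal A_\gamma(t)+\mathcal S_\gamma(t\vee\tau).$$

The following proposition develops the weak-to-strong transfer idea of [3] for arbitrary near-minimizers.

**Proposition 3.1.** *Consider gradient descent and a $\delta$-regular spectrum. If $\mathcal R_0(\hat t)\le A\inf_t\mathcal R_0(t)$ for some $A\ge1$, then*

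$$\mathcal R_\gamma(\hat t)\le C\inf_t\mathcal R_\gamma(t)\qquad\text{for all }\gamma\in[0,1],$$

*where $C$ depends only on $A$ and $\delta$.*

*Proof.* Since $\mathcal R_\gamma(t)\ge\mathcal R_\gamma(\tau)$ for $t\le\tau$, it suffices to compare $\hat t$ with each $t\ge\tau$. We have $r_{2t}=r_t^2$ and $(t\mu)^\gamma r_t(\mu)^2\le1$. Hence

$$t^\gamma\mathcal A_0(2t)\le\mathcal A_\gamma(t),\qquad t^\gamma\mathcal R_0(2t)\le2\mathcal R_\gamma(t).\tag{3.1}$$

Choose an integer $L$ with $(2/L)^\delta\le1/(2A)$.

*Suppose $\hat t\le Lt$.* Then $\mathcal S_\gamma(\hat t\vee\tau)\le L^2\mathcal S_\gamma(t)$. For $\mu\le1/(2t)$ we have $r_{\hat t}(\mu)\le1\le2r_t(\mu)$, and for $\mu>1/(2t)$ we have $\mu^{-\gamma}\le2t^\gamma$. Therefore

$$\mathcal A_\gamma(\hat t)\le4\mathcal A_\gamma(t)+2t^\gamma\mathcal R_0(\hat t)\le4\mathcal A_\gamma(t)+2At^\gamma\mathcal R_0(2t)\le(4+4A)\mathcal R_\gamma(t).$$

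*Suppose $\hat t>Lt$.* Then $\mathcal A_\gamma(\hat t)\le\mathcal A_\gamma(t)$. Put $s=\lfloor\hat t/L\rfloor\ge t$. By (2.4),

$$\mathcal S_0(\hat t)\le A\mathcal R_0(2s)\le A\mathcal A_0(2s)+\tfrac12\mathcal S_0(\hat t).$$

Using $\hat t\le2Ls$ and (3.1), we obtain

$$\mathcal S_\gamma(\hat t)\le4ALs^\gamma\mathcal A_0(2s)\le4AL\,\mathcal A_\gamma(s)\le4AL\,\mathcal A_\gamma(t).\qquad∎$$

## 4. Bounds for cross-validation

We use the Bernstein condition on the noise, together with a lower bound on its variance. The noise may be heteroscedastic.

**Assumption 1.** There are $\sigma_0,\sigma,M>0$ such that, almost surely, $\mathbb E[\varepsilon^2\mid X]\ge\sigma_0^2$ and $\mathbb E[|\varepsilon|^k\mid X]\le\frac{k!}2\sigma^2M^{k-2}$ for all integers $k\ge2$.

**Assumption 2.** The spectrum is $\delta$-regular. There are $R\ge1$ and $\alpha,\beta,b\in(0,1]$ with $\beta+b>\alpha$ such that, for $\lambda\in(0,1]$ and almost surely,

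$$\mathcal N(\lambda)\ge\frac{\lambda^{-b}}R,\qquad\|(B+\lambda)^{-1/2}K_X\|_{\mathcal H}^2\le R\lambda^{-\alpha},\qquad\|f_\rho\|_\beta\le R,\qquad|f_\rho(X)|\le R.$$

If $f_\rho\in\mathcal H$, then regularity alone implies Assumption 2, with $\alpha=\beta=1$, $b=\delta$ and $R=\max(1,\|f_\rho\|_{\mathcal H},1/\mathcal N(1))$. The general form admits targets outside $\mathcal H$. The condition $\beta+b>\alpha$ is the one under which [9, 21] obtain their fast rates with an a priori parameter.

**Definition 2 (Cross-validation).** Fix an integer $V\ge1$ and $\varrho>0$. For $v\le V$, let $I_v,J_v$ be disjoint deterministic subsets of $\{1,\dots,n\}$, each of size at least $\varrho n$. Let $f_t^v$ be computed from the observations in $I_v$. The *cross-validated index* is any minimizer over $t\in\{0,\dots,t_{\max}\}$ of

$$\mathrm{CV}(t)=\frac1V\sum_{v=1}^V\frac1{|J_v|}\sum_{i\in J_v}\big(Y_i-f_t^v(X_i)\big)^2 .$$

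This includes hold-out and $V$-fold cross-validation. The final estimators $f_t$ are computed from the full sample, or from any fixed subsample of size at least $\varrho n$. In this section and in the appendices, $c$ and $C$ denote positive constants that depend only on $V$, $\varrho$ and the parameters of Assumptions 1 and 2, unless stated otherwise.

**Theorem 4.1.** *Consider gradient descent under Assumptions 1 and 2, and let $A\ge1$. There are constants $a,c,p,C>0$, which may also depend on $A$, with the following property.*

*Let $t_{\max}\ge n^{1/\alpha}$ and $\eta\in(0,1)$ satisfy $\log(t_{\max}/\eta)\le cn^a$. Then, with probability at least $1-\eta$, for all $\gamma\in[0,\beta]$ simultaneously,*

$$\|f_{\hat t}-f_\rho\|_\gamma^2\le C\min_{t\le t_{\max}}\|f_t-f_\rho\|_\gamma^2+C\,\frac{\log^p(e/\eta)}n .\tag{4.1}$$

*Here $\hat t$ is the cross-validated index, or any index $\hat t\le t_{\max}$ satisfying*

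$$\|f_{\hat t}-f_\rho\|_0\le A\Big(\min_{t\le t_{\max}}\|f_t-f_\rho\|_0+n^{-1/2}\Big).\tag{4.2}$$

*On the same event, the minimum in (4.1) may be replaced by $\inf_{t\ge1}(\mathcal A_\gamma(t)+\mathcal S_\gamma(t))$.*

For $f_\rho\in\mathcal H$ one can take $t_{\max}=n$, which gives (1.2). The rule does not depend on $\eta$, so the bound can be integrated.

**Corollary 4.2.** *In the setting of Theorem 4.1, let $\hat t$ be the cross-validated index and $n^{1/\alpha}\le t_{\max}\le\exp(cn^a/7)$. For $\gamma\in[0,\beta]$,*

$$\mathbb E\|f_{\hat t}-f_\rho\|_\gamma^2\le C\,\mathbb E\min_{t\le t_{\max}}\|f_t-f_\rho\|_\gamma^2+\frac Cn .$$

*The following bounds also hold, with constants depending additionally on $\ell$ and $\beta'$, respectively.*

1. *Let $f_\rho=\phi(B)h$ with $\|h\|_{\mathcal H}\le1$, where $\phi$ is nondecreasing and $\phi(\mu)/\mu^\ell$ is nonincreasing for some $\ell$. Then*
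$$\mathbb E\|f_{\hat t}-f_\rho\|_\gamma^2\le C\inf_{0<\lambda\le1}\lambda^{1-\gamma}\Big(\phi(\lambda)^2+\frac{\mathcal N(\lambda)}{\lambda n}\Big).$$
2. *If $\mathcal N(\lambda)\le R\lambda^{-b}$ and $\|f_\rho\|_{\beta'}\le R$ for some $\beta'\ge\beta$, then*
$$\mathbb E\|f_{\hat t}-f_\rho\|_\gamma^2\le Cn^{-(\beta'-\gamma)/(\beta'+b)}.$$

Part 1 is the bound of [4] without its logarithmic factor. For $\mu_j\asymp j^{-1/b}$ and $\beta'\ge\alpha$, the rate in part 2 is minimax optimal [5, 9].

As an example, let $\mathcal H$ be the Sobolev space $W^{s,2}$, $s>d/2$, on a smooth bounded domain in $\mathbb R^d$. Let the design density be bounded above and below. Then $b=d/(2s)$, every $\alpha\in(b,1]$ is admissible, and $\|\cdot\|_\gamma$ is equivalent to the norm of $W^{\gamma s,2}$ (see [9]). So for every bounded $f_\rho\in W^{k,2}$ with $0<k\le s$, the same cross-validated estimator has squared error $O(n^{-2(k-l)/(2k+d)})$ in $W^{l,2}$, for all $0\le l\le k$.

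*Proof of Corollary 4.2.* Let $\mathcal O$ be either of the two benchmarks in Theorem 4.1, and put $Z=n(\|f_{\hat t}-f_\rho\|_\gamma^2-C\mathcal O)_+$. Then $\mathbb P(Z>C\log^p(e/\eta))\le\eta$ for all $\eta\ge\eta_0:=t_{\max}e^{-cn^a}$.

Since $\|f_t\|_{\mathcal H}$ is at most $t_{\max}$ times the sample mean of the $|Y_i|$, we have $\mathbb EZ^2\le Cn^2t_{\max}^4$. Integrating the tail and applying the Cauchy–Schwarz inequality gives

$$\mathbb EZ\le C+Cnt_{\max}^2\eta_0^{1/2}\le C.$$

This proves the first claim. As $1/n\le R\,\mathcal S_\gamma(t)$, it also bounds the risk by $C\inf_{t\ge1}(\mathcal A_\gamma(t)+\mathcal S_\gamma(t))$.

In case 1, $\phi(\mu)\le\phi(1/t)\max(1,t\mu)^\ell$, and hence

$$\mathcal A_\gamma(t)\le\sup_\mu\mu^{1-\gamma}\phi(\mu)^2e^{-2t\mu}\le Ct^{\gamma-1}\phi(1/t)^2.$$

Take $t=\lceil1/\lambda\rceil$. In case 2, likewise $\mathcal A_\gamma(t)\le Ct^{\gamma-\beta'}$, and we take $t=\lceil n^{1/(\beta'+b)}\rceil$. ∎

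Ridge regression does not satisfy (3.1), and the conclusion changes. For deterministic designs, this effect of saturation goes back to [20, 14].

**Theorem 4.3.** *Consider ridge regression with the cross-validated index $\hat t$. Suppose that Assumptions 1 and 2 hold, that $\mathcal N(\lambda)\le R\lambda^{-b}$, and that $t_{\max}\ge n^{1/\alpha}$ grows at most polynomially in $n$. With probability tending to one, the following holds for all $\gamma\in[0,\beta]$.*

1. *If $\|f_\rho\|_{\beta'}\le R$ with $\beta\le\beta'\le2$, then $\|f_{\hat t}-f_\rho\|_\gamma^2\le Cn^{-(\beta'-\gamma)/(\beta'+b)}$.*
2. *If this condition holds with $\beta'=2$ and $f_\rho\ne0$, then $\|f_{\hat t}-f_\rho\|_\gamma^2\ge c'n^{-(2-\gamma)/(2+b)}$, where $c'>0$ depends on $f_\rho$.*

For a nonzero target with $\|f_\rho\|_3<\infty$, the squared reconstruction error of cross-validated ridge regression is therefore of exact order $n^{-1/(2+b)}$. By (2.3) and (4.5) below, the choice $t\asymp n^{1/(3+b)}$ achieves $n^{-2/(3+b)}$.

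Both theorems rest on the next proposition. Since $\mathcal N(\lambda)=\mathbb E\|(B+\lambda)^{-1/2}K_X\|_{\mathcal H}^2$, we have $b\le\alpha$. Put

$$\omega=\tfrac15\min(b,\beta+b-\alpha),\qquad\beta_0=\alpha-b+4\omega,\qquad t^*=\lceil n^{1/(\alpha+2\omega)}\rceil .$$

Then $0<\beta_0<\min(\alpha,\beta)$. By (2.3) and Assumption 2, for $\gamma\in[0,\beta]$,

$$\mathcal A_\gamma(t^*)\le R^2(t^*)^{\gamma-\beta_0}\le C(t^*)^{-2\omega}\mathcal S_\gamma(t^*).\tag{4.3}$$

**Proposition 4.4.** *Consider either method under Assumptions 1 and 2. Let $f_t$ be computed from a fixed index set $I$ of size at least $\varrho n$, and put $Q_\gamma(t)=\|f_t-f_\rho\|_\gamma^2$. There is a constant $\tau_0$ such that, if $\tau_0\le\tau\le t^*\le t_{\max}$, then outside an event of probability at most*

$$Ce^{-c\tau^\omega}+Ct_{\max}e^{-c(t^*)^\omega}$$

*we have, for all $\gamma\in[0,\beta]$,*

$$Q_\gamma(t)+\mathcal S_\gamma(\tau)\ge c\,\mathcal R_\gamma(t\wedge t^*)\qquad(t\le t_{\max}),\tag{4.4}$$

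$$Q_\gamma(t)\le C\,\mathcal R_\gamma(t)\qquad(t\le t^*).\tag{4.5}$$

*If $J$ is disjoint from $I$ and has size at least $\varrho n$, the same statements hold for $\gamma=0$ with $Q_0(t)$ replaced by*

$$\Gamma(t)=\frac1{|J|}\sum_{i\in J}\Big((Y_i-f_t(X_i))^2-\varepsilon_i^2\Big).$$

The proof is given in Appendix B.

*Proof of Theorem 4.1.* Take $a=\omega/(2\alpha+4\omega)$ and $\tau=\lceil C_1\log^{1/\omega}(e/\eta)\rceil$, with $C_1$ large. Choose the constant $c$ in the theorem small. Then $n$ is as large as we need, $t^*\le t_{\max}$ and $\tau\le\sqrt{t^*}$. Moreover, with probability at least $1-\eta$, the conclusions of Proposition 4.4 hold for all $V$ splits and for the final estimators. We work on this event.

Up to a term independent of $t$, the criterion $\mathrm{CV}(t)$ is the average of the functions $\Gamma$ of the splits. This average also satisfies (4.4) and (4.5). Hence the cross-validated index satisfies

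$$\mathcal R_0(\hat t\wedge t^*)\le C_2\min_{t\le t^*}\mathcal R_0(t).$$

The same holds for every index satisfying (4.2), because $1/n\le R\,\mathcal S_0(\tau)$.

Let $t'=\lceil t^*/L\rceil$ with $2\le L\le\sqrt{t^*}$. By (2.3), (2.4) and (4.3),

$$\mathcal R_0(t')\le\big((2/L)^\delta+CL(t^*)^{-2\omega}\big)\mathcal S_0(t^*).$$

We choose first $L$ and then $n$ so large that the bracket is below $\min(1,1/C_2)$. This excludes $\hat t\ge t^*$. It also shows that $\mathcal R_0(t)\ge\mathcal R_0(t')$ for $t\ge t^*$. Thus

$$\hat t<t^*,\qquad\mathcal R_0(\hat t)\le C_2\inf_{t\ge0}\mathcal R_0(t).\tag{4.6}$$

So far the argument applies to both methods.

For gradient descent, (4.5), (4.6) and Proposition 3.1 give $Q_\gamma(\hat t)\le C\inf_t\mathcal R_\gamma(t)$. This infimum is at most $\mathcal A_\gamma(t)+\mathcal S_\gamma(t)+\mathcal S_\gamma(\tau)$ for each $t\ge1$. By (4.4), it is also at most $C(Q_\gamma(t)+\mathcal S_\gamma(\tau))$ for each $t\le t_{\max}$. Since $\mathcal S_\gamma(\tau)\le\tau^2/n$, the theorem follows with $p=2/\omega$. ∎

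*Proof of Theorem 4.3.* Use (4.6) with $\eta=1/n$, so that $\tau$ is polylogarithmic in $n$. Put $t_0=\lceil n^{1/(\beta'+b)}\rceil$. By (2.3),

$$\mathcal R_0(\hat t)\le C\mathcal R_0(t_0)\le Ct_0^{-\beta'}.$$

The lower bound on $\mathcal N$ then gives $\hat t\vee\tau\le Ct_0$, so $\mathcal S_\gamma(\hat t\vee\tau)\le Ct_0^{\gamma-\beta'}$. By Hölder's inequality,

$$\mathcal A_\gamma(\hat t)\le\mathcal A_0(\hat t)^{1-\gamma/\beta'}R^{2\gamma/\beta'}\le Ct_0^{\gamma-\beta'}.$$

Part 1 now follows from (4.5).

For part 2, pick $j$ with $\theta_j\ne0$. Then $\theta_j^2(1+\hat t)^{-2}\le\mathcal A_0(\hat t)\le Ct_0^{-2}$, so $\hat t\ge c't_0$ for large $n$. By (4.4),

$$Q_\gamma(\hat t)\ge c\,\mathcal S_\gamma(\hat t)-\mathcal S_\gamma(\tau)\ge c't_0^{\gamma-2},$$

after decreasing $c'$. ∎

## 5. Necessity of the spectral condition

In this section the kernel and the design are fixed, and no regularity is assumed. We consider gradient descent on the full sample, with $t_{\max}=n$ and standard Gaussian noise independent of the design.

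Call an index $t\le n$ *$(C,\gamma)$-good* if

$$\|f_t-f_\rho\|_\gamma\le C\Big(\min_{s\le n}\|f_s-f_\rho\|_\gamma+n^{-1/2}\Big).$$

A statement involving $C$ *holds uniformly* if for each $\eta>0$ there is a $C$ such that, for all large $n$ and all $\|f_\rho\|_{\mathcal H}\le1$, it is true with probability at least $1-\eta$.

**Theorem 5.1.** *Consider the following properties.*

- **(a)** *The spectrum is regular.*
- **(b)** *For each $A\ge1$, it holds uniformly that every $(A,0)$-good index is $(C,1)$-good.*
- **(c)** *It holds uniformly that the cross-validated index is $(C,0)$-good and $(C,1)$-good.*
- **(d)** *It holds uniformly that some index is $(C,0)$-good and $(C,1)$-good.*

*Then (a) and (b) are equivalent, and (a) ⇒ (c) ⇒ (d). If $\sup_k\mu_k/\mu_{k+1}<\infty$, all four properties are equivalent.*

For example, the Gaussian kernel with a Gaussian design on $\mathbb R$ has a geometric spectrum. In that case no stopping rule satisfies the oracle inequality in both norms, even if it knows the target.

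*Proof.* Theorem 4.1 shows that (a) implies (b) and (c). Each of these implies (d). We will prove two claims:

1. Property (d) implies that $\mathcal N_0(\mu_k)\asymp\mathcal N_1(\mu_k)$ uniformly in $k$.
2. Property (b) implies that $\sup_k\mu_k/\mu_{k+1}<\infty$.

Multiplying $\lambda$ by $L\ge1$ changes $\mathcal N_0$ and $\mathcal N_1$ by a factor of at most $L^2$. So the two conclusions together give regularity, which proves the theorem. In the rest of the proof, $\asymp$, $\lesssim$ and $\gtrsim$ involve universal constants only.

*The limit model.* Fix $k\ge2$ and $\theta>0$, and let $f_\rho=\theta\varphi_k/\sqrt n$. We have $B_{\mathbf x}\to B$ in probability, in operator norm. The central limit theorem in $\mathcal H$ therefore gives, jointly for finitely many $t$,

$$\sqrt n(f_t-f_\rho)\Rightarrow Z_t=W_t-\theta r_t(\mu_k)\varphi_k,\qquad W_t=\sum_j(1-r_t(\mu_j))w_j\varphi_j,$$

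where the $w_j$ are independent standard normal variables.

For $\gamma\in\{0,1\}$ put $v_\gamma(t)=\mathbb E\|W_t\|_\gamma^2$ and $D_\gamma=\mathcal N_\gamma(\mu_k)\ge1/4$. Put $t_k=\lceil1/\mu_k\rceil$. By (2.2),

$$\mu_k^\gamma v_\gamma(t_k)\asymp D_\gamma,\qquad v_\gamma(Lt)\le4L^2v_\gamma(t),\qquad\lim_{t\to\infty}v_\gamma(t)=\infty.$$

Since $\mu_k\le1/2$, we also have $r_t(\mu_k)\ge1/4$ for $t<t_k$.

A sum $Q=\sum_ja_jw_j^2$ with $a_j\ge0$ satisfies $\mathbb Ee^{-uQ}\le(1+2u\mathbb EQ)^{-1/2}$. Hence $\mathbb P(Q\le s\,\mathbb EQ)\le\sqrt{es}$. Together with Markov's inequality this shows the following. For any two prescribed times there is an event $\Omega$, of probability at least $1/4$, on which $w_k\le0$ and $\|W_t\|_\gamma^2\asymp v_\gamma(t)$ at those times, for $\gamma=0,1$. On $\Omega$, for all $t$,

$$\|Z_t\|_\gamma^2\asymp\mu_k^{-\gamma}\theta^2r_t(\mu_k)^2+\|W_t\|_\gamma^2,\tag{5.1}$$

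and the last term is nondecreasing in $t$.

Given $C$, choose $t^\sharp$ beyond the prescribed times such that

$$\|W_{t^\sharp}\|_1>(C+2)(\theta\mu_k^{-1/2}+1)$$

with probability at least $7/8$. The norm $\|f_t\|_{\mathcal H}$ is nondecreasing in $t$. So when this inequality holds in the limit, comparison with $f_0=0$ shows that no $t\ge t^\sharp$ is $(C,1)$-good.

By weak convergence, two things then happen together with asymptotic probability at least $1/8$. No $t\ge t^\sharp$ is $(C,1)$-good, and the rescaled errors obey any given strict inequalities that the norms of $Z_0,\dots,Z_{t^\sharp}$ obey on $\Omega$. Below, $C$ is the constant that (d) or (b) provides for $\eta=1/10$.

*Proof of claim 1.* Suppose $D_{\gamma'}\ge L^6D_\gamma$, where $\{\gamma,\gamma'\}=\{0,1\}$ and $L$ is an integer. Take $\theta^2=L^4D_\gamma$ and prescribe the times $t_k$ and $Lt_k$. On $\Omega$, (5.1) gives

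$$\mu_k^\gamma\|Z_{Lt_k}\|_\gamma^2\lesssim\theta^2/L^2,\qquad\mu_k^\gamma\|Z_t\|_\gamma^2\gtrsim\theta^2\quad(t<t_k),$$

$$\mu_k^{\gamma'}\|Z_0\|_{\gamma'}^2=\theta^2,\qquad\mu_k^{\gamma'}\|Z_t\|_{\gamma'}^2\gtrsim L^2\theta^2\quad(t\ge t_k).$$

The term $n^{-1/2}$ in the definition of goodness contributes at most $1\le4\theta^2/L^4$ on this scale. If $L$ is large compared with $C$, then no $t<t_k$ is $(C,\gamma)$-good and no $t\ge t_k$ is $(C,\gamma')$-good. This contradicts (d).

*Proof of claim 2.* Take $\theta^2=D_0$, and note that $k\le4D_0$. Let $t^\circ$ be the first integer with $v_0(t^\circ)\ge8D_0$. Since $v_0(1)\le1$, we have $t^\circ\ge2$ and $v_0(t^\circ)\le16v_0(t^\circ-1)\lesssim D_0$. The first $k$ terms contribute at most $4D_0$ to $v_0(t^\circ)$. Therefore $v_1(t^\circ)\ge4D_0/\mu_{k+1}$.

Prescribe the times $t_k$ and $t^\circ$. On $\Omega$,

$$\inf_t\|Z_t\|_0^2\asymp\|Z_{t^\circ}\|_0^2\asymp D_0,\qquad\|Z_{t^\circ}\|_1^2\gtrsim\frac{D_0}{\mu_{k+1}},\qquad\|Z_0\|_1^2=\frac{D_0}{\mu_k}\ge\frac12 .$$

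On the event in (b), the minimizer of the prediction error is $(C,1)$-good, and so is smaller than $t^\sharp$. Hence $t^\circ$ is $(A,0)$-good for a universal $A$. By (b) it is $(C,1)$-good, which forces $\mu_k/\mu_{k+1}\lesssim C^2$. ∎

We do not characterize (c) among spectra with unbounded ratios $\mu_k/\mu_{k+1}$. The next example shows that hold-out can then fail completely, although the balancing principle of [4] remains consistent.

**Proposition 5.2.** *There are a kernel, a design and a target $f_\rho\in\bigcap_{r>0}B^r\mathcal H$ for which hold-out with two halves of equal size satisfies*

$$\limsup_{n\to\infty}\mathbb P\big(\|f_{\hat t}-f_\rho\|_{\mathcal H}\ge1/3\big)>0.$$

*Proof.* Let $\mathcal X=\{1,2,\dots\}$ and $K(i,j)=\mathbf 1_{i=j}$, so that $\mathcal H=\ell^2$. Define $m_2=4$ and $m_{j+1}=m_j^{4j}$. Give the point $j\ge2$ mass $\mu_j=1/m_j$, and give the remaining mass $\mu_1$ to the point $1$. Put $f_\rho(j)=\mu_j^j$. We take $n=2m$ with $m=m_{k+1}$, and let $k\to\infty$. Note that $m\mu_kf_\rho(k)^2\ge m^{1/4}$.

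Let $p_j,y_j$ be the relative frequency and the mean response at $j$ in the training half. Let $p_j',y_j'$ be those in the validation half. Up to a constant, $m\,\mathrm{CV}(t)$ is the sum over $j$ of

$$c_j(t)=mp_j'\big(y_j'-y_j+(1-p_j)^ty_j\big)^2.$$

Consider the following conditions.

1. Each half contains the point $k+1$ exactly once, and no larger point. Moreover $1\le y_{k+1}\le y_{k+1}'$ and $y_k\le y_k'$.
2. For $j\le k$, the frequencies $p_j,p_j'$ lie in $[\mu_j/2,2\mu_j]$, and the means $y_j,y_j'$ are within $(m\mu_j)^{-1/2}\log m$ of $f_\rho(j)$.

The first has probability bounded away from zero, and the second has probability tending to one. Assume both. For large $k$ we then have $y_k\ge f_\rho(k)/2$. The functions $c_k$ and $c_{k+1}$ are nonincreasing, and $c_{k+1}(t)-c_{k+1}(m)\ge1/5$ for $t\le m/2$.

Put $t'=m_{k-1}\log^2m$.

- If $t'\le t\le m/2$, then $(1-p_j)^t\le e^{-(\log m)^2/2}$ for $j<k$. So $\sum_{j<k}|c_j(t)-c_j(m)|=o(1)$.
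- If $t<t'$, then $(1-p_k)^t\ge1/2$. So $c_k(t)\gtrsim m^{1/4}$, whereas $\sum_{j\le k}c_j(m)\lesssim k\log^2m$.

In both cases $\mathrm{CV}(t)>\mathrm{CV}(m)$. Thus $\hat t>m/2$, and $f_{\hat t}(k+1)\ge1-e^{-1/2}>0.39$, while $f_\rho(k+1)\to0$. ∎

## Appendix A. Probabilistic estimates

The first estimate is [1, Theorem 4], applied to the linear functionals of norm at most one. We use the standard bound $\|\max_{i\le m}\xi_i\|_{\psi_1}\le C\log(2m)\max_i\|\xi_i\|_{\psi_1}$ for the exponential Orlicz norm.

**Lemma 2.** *Let $Z_1,\dots,Z_m$ be i.i.d. centered elements of a separable Hilbert space. Suppose that $\mathbb E\|Z_1\|^2\le v$, that $\mathbb E\langle Z_1,h\rangle^2\le v'$ for all unit vectors $h$, and that the $\psi_1$-norm of $\|Z_1\|$ is at most $L$. For $x\ge1$, with probability at least $1-4e^{-x}$,*

$$\Big\|\frac1m\sum_iZ_i\Big\|\le C\Big(\sqrt{\frac vm}+\sqrt{\frac{v'x}m}+\frac{Lx\log(2m)}m\Big).$$

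The second is a standard comparison of operators; see also [9].

**Lemma 3.** *Under Assumption 2, let $\mathbf x$ consist of $m\ge\varrho n$ design points. With probability at least $1-Ce^{-c(t^*)^\omega}$,*

$$\tfrac12(B+\lambda)\preceq B_{\mathbf x}+\lambda\preceq2(B+\lambda)\qquad\text{for all }\lambda\ge1/t^*.\tag{A.1}$$

*Proof.* It suffices to treat $\lambda=1/t^*$ and large $n$. We use Bernstein's inequality for independent, centered, self-adjoint Hilbert–Schmidt operators ([19, Theorem 7.7.1] and [15, Section 3]). If $\|Z_i\|\le U$, $\sum_i\mathbb EZ_i^2\preceq\Sigma$ and $y\ge\|\Sigma\|^{1/2}+U$, then

$$\mathbb P\Big(\Big\|\sum_iZ_i\Big\|\ge y\Big)\le C\frac{\operatorname{Tr}\Sigma}{\|\Sigma\|}\exp\Big(-\frac{y^2/2}{\|\Sigma\|+Uy/3}\Big).$$

Take $Z_i=a_i\otimes a_i-\mathbb E[a_i\otimes a_i]$ with $a_i=(B+\lambda)^{-1/2}K_{X_i}$. Take $U=R(t^*)^\alpha$, $\Sigma=mUB(B+\lambda)^{-1}$ and $y=m/2$.

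Regularity gives $\mu_1\ge\mathcal N_0(1)/\mathcal N(1)\ge\delta$, so the prefactor is at most $Ct^*$. The exponent is at most $-cm/U\le-c(t^*)^{2\omega}$. On the complementary event, $B_{\mathbf x}-B$ lies between $\pm\frac12(B+\lambda)$. ∎

The third estimate shows that no shift can cancel the noise. Combining characteristic functions with the Brascamp–Lieb inequality for this purpose follows [18].

**Lemma 4.** *Let $\boldsymbol\varepsilon\in\mathbb R^m$ have independent centered coordinates obeying the moment bounds of Assumption 1. For every orthogonal projection $\Pi$ of rank $d$ and every $y$ in its range,*

$$\mathbb P\big(\|\Pi\boldsymbol\varepsilon-y\|^2\le cd\big)\le e^{-cd},$$

*where $\|\cdot\|$ is the Euclidean norm.*

*Proof.* By Taylor's formula there is $u_0=u_0(\sigma_0,\sigma,M)>0$ such that the characteristic functions satisfy $|\chi_i(u)|\le e^{-\sigma_0^2u^2/4}$ for $|u|\le u_0$. Let $h(u)$ equal this bound for $|u|\le u_0$, and $1$ otherwise. Then $|\chi_i(\sqrt p\,u)|\le h(u)^p$ for $0<p\le1$.

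Put $p_i=\Pi_{ii}$ and $v_i=\Pi e_i/\sqrt{p_i}$, omitting indices with $p_i=0$. The $v_i$ are unit vectors, $\sum_ip_iv_i\otimes v_i=\Pi$, and $\sum_ip_i=d$. Let $G$ be standard Gaussian on the range of $\Pi$. Then

$$\mathbb Ee^{-\|\Pi\boldsymbol\varepsilon-y\|^2/2}=\mathbb Ee^{\mathrm i\langle G,\boldsymbol\varepsilon-y\rangle}\le\mathbb E\prod_ih(\langle G,v_i\rangle)^{p_i}\le\vartheta^d,$$

where $\vartheta<1$ is the mean of $h$ under the standard normal law.

The last step is the geometric Brascamp–Lieb inequality [2]. It states that $\int\prod_iF_i(\langle z,v_i\rangle)^{p_i}dz\le\prod_i(\int F_i)^{p_i}$ for $F_i\ge0$, and we apply it to $h$ times the normal density. Markov's inequality gives the claim with $c=\frac23\log(1/\vartheta)$. ∎

## Appendix B. Proof of Proposition 4.4

Let $\mathbf x$ and $\mathbf x'$ be the designs indexed by $I$ and $J$, and put $m=|I|$. Write $e_t=f_t-f_\rho$ and $\|g\|_J^2=|J|^{-1}\sum_{i\in J}g(X_i)^2$. If no set $J$ is given, the statements involving it are omitted. We work on the event that (A.1) holds for both designs.

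For each $t\le t_{\max}$ put

$$\bar t=(t\vee\tau)\wedge t^*,\qquad x=\bar t^{\,\omega}.$$

For each $t$ we discard events of total probability at most $C\bar t e^{-cx}$. Summing over $t$ gives the probability stated in the proposition. Since $b>4\omega$ and $\mathcal N(1/\bar t)\ge\bar t^{\,b}/R$,

$$x^2/n\le R\tau^{-2\omega}\mathcal S_0(\bar t).\tag{B.1}$$

**Step 1: the population residuals.** For $t\ge1$ and $0\le k\le t$,

$$\|u_k\|_0^2\le C(k+1)^{-\beta_0},\qquad\|u_k\|_\infty\le Ct^{(\alpha-\beta_0)/2},\tag{B.2}$$

where $\|\cdot\|_\infty$ is the essential supremum. The first bound follows from (2.3).

For the second, let $h_l$ be the part of $\bar f_k$ belonging to eigenvalues in $(2^{-l-1},2^{-l}]$, for $l\ge0$. By (2.2),

$$\|h_l\|_0\le R2^{-l\beta_0/2}\min(1,t2^{-l}).$$

Assumption 2 and the reproducing property give

$$\|h_l\|_\infty\le\sqrt R\,2^{l\alpha/2}|h_l|_{2^{-l}}\le\sqrt{3R}\,2^{l\alpha/2}\|h_l\|_0.$$

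Sum over $l$, using $0<\alpha-\beta_0<1$, and add $\|f_\rho\|_\infty\le R$.

**Step 2: upper bound on the fluctuation.** Put $\Delta_t=f_t-\bar f_t$, so that $\Delta_0=0$. We show that, for $1\le t\le t^*$ and $\lambda=1/t$,

$$|\Delta_t|_\lambda^2\le C\mathcal S_0(\bar t).\tag{B.3}$$

Define

$$\xi=\frac1m\sum_{i\in I}\varepsilon_iK_{X_i},\qquad\zeta_k=\frac1m\sum_{i\in I}u_k(X_i)K_{X_i}-\mathbb E[u_k(X)K_X].$$

For gradient descent, $\bar f_{k+1}=\bar f_k+\mathbb E[u_k(X)K_X]$. Hence $\Delta_{k+1}=(1-B_{\mathbf x})\Delta_k+\xi+\zeta_k$, and

$$\Delta_t=g_t(B_{\mathbf x})\xi+\sum_{k=0}^{t-1}(1-B_{\mathbf x})^{t-1-k}\zeta_k .$$

For ridge regression, $\lambda\bar f_t=\mathbb E[u_t(X)K_X]$, and hence $\Delta_t=(B_{\mathbf x}+\lambda)^{-1}(\xi+\zeta_t)$.

By (A.1), for every bounded function $\Phi$ and every $h\in\mathcal H$,

$$|\Phi(B_{\mathbf x})h|_\lambda\le2\sup_{0\le\mu\le1}(\mu+\lambda)|\Phi(\mu)|\cdot\|(B+\lambda)^{-1/2}h\|_{\mathcal H}.$$

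The supremum is at most $2$ for $\Phi=g_t$. It is at most $2/(t-k)$ for $\Phi(\mu)=(1-\mu)^{t-1-k}$.

We now apply Lemma 2, noting that $t^{\alpha/2}\log(2n)\le C\sqrt n$ for $t\le t^*$. For the noise term, take $v=\sigma^2\mathcal N(\lambda)$, $v'=\sigma^2$ and $L=Ct^{\alpha/2}$. With (B.1) this gives

$$\|(B+\lambda)^{-1/2}\xi\|_{\mathcal H}\le C\frac{\sqrt{\mathcal N(\lambda)}+x}{\sqrt n}\le C\sqrt{\mathcal S_0(\bar t)} .$$

For $\zeta_k$ with $0\le k\le t$, take $v=v'=Rt^\alpha\|u_k\|_0^2$ and $L=Ct^{\alpha/2}\|u_k\|_\infty$. With (B.2) this gives

$$\|(B+\lambda)^{-1/2}\zeta_k\|_{\mathcal H}\le Cx\,t^{\alpha/2}(k+1)^{-\beta_0/2}n^{-1/2}.$$

Finally,

$$\sum_{k<t}(t-k)^{-1}(k+1)^{-\beta_0/2}\le Ct^{-\beta_0/2}\log(2t).$$

For either method, the terms $\zeta_k$ therefore contribute to $|\Delta_t|_\lambda$ at most

$$Cx\log(2t)\,t^{b/2-2\omega}n^{-1/2}\le C\bar t^{\,b/2}n^{-1/2}\le C\sqrt{\mathcal S_0(\bar t)}.$$

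This proves (B.3). By (2.1) and (A.1), it follows that for $0\le t\le t^*$,

$$\|\Delta_t\|_\gamma^2\le C\mathcal S_\gamma(\bar t),\qquad\|\Delta_t\|_J^2\le C\mathcal S_0(\bar t).\tag{B.4}$$

**Step 3: lower bound on the error.** We show that for $\tau\le t\le t_{\max}$,

$$\|e_t\|_\gamma^2\ge c\,\mathcal S_\gamma(\bar t),\qquad\|e_t\|_J^2\ge c\,\mathcal S_0(\bar t).\tag{B.5}$$

Now put $\lambda=1/\bar t$. Then $\lambda\ge1/t^*$ and $t\lambda\ge1$, so (A.1) is available at $\lambda$ however large $t$ is.

Take $\tau_0\ge15q$, with $q$ from Lemma 1. By that lemma and (2.4), at least $\mathcal N(\lambda)/(30q)$ eigenvalues of $B$ lie in $[15\lambda,15q^2\lambda]$. By (A.1) and the min-max principle, the spectral subspace $E$ of $B_{\mathbf x}$ for the interval $[7\lambda,31q^2\lambda]$ has dimension

$$d\ge\mathcal N(\lambda)/(30q).$$

Let $U$ be either of the two linear maps

$$g\mapsto\Big(\sqrt{\lambda/(\lambda+\mu_j)}\;g_j\Big)_{j\ge1},\qquad g\mapsto|J|^{-1/2}\big(g(X_i)\big)_{i\in J}.$$

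On $\mathcal H$, (A.1) gives respectively

$$U^*U=\lambda-\lambda^2(B+\lambda)^{-1}\succeq\lambda-2\lambda^2(B_{\mathbf x}+\lambda)^{-1},\qquad U^*U=B_{\mathbf x'}\succeq\tfrac14(B_{\mathbf x}+\lambda)-\lambda.$$

In both cases $\|Uh\|^2\ge\frac\lambda2\|h\|_{\mathcal H}^2$ for $h\in E$.

Put $\psi(\mu)=\sqrt\mu\,g_t(\mu)$. By (2.2), $\psi^2\ge1/(124q^2\lambda)$ on $[7\lambda,31q^2\lambda]$. Since $\psi(B_{\mathbf x})$ preserves $E$, the operator $U\psi(B_{\mathbf x})$ has at least $d$ singular values that are at least $c$.

Condition on all design points. Then $Ue_t=\mathcal M\boldsymbol\varepsilon+z$, where $\boldsymbol\varepsilon=(\varepsilon_i)_{i\in I}$, the vector $z$ is fixed, and $\mathcal M=Ug_t(B_{\mathbf x})T_{\mathbf x}^*$. With the Euclidean norm on $\mathbb R^m$,

$$m\,\mathcal M\mathcal M^*=U\psi(B_{\mathbf x})^2U^*.$$

Let $\Pi$ project onto the $d$ leading right singular vectors of $\mathcal M$. The singular value decomposition gives

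$$\|Ue_t\|^2\ge(c/m)\|\Pi\boldsymbol\varepsilon-y\|^2$$

for a fixed $y$ in the range of $\Pi$. By Lemma 4, $\|Ue_t\|^2\ge c\,\mathcal S_0(\bar t)$ except with probability $e^{-cd}\le e^{-cx}$.

For the first map, (2.1) now gives the first bound in (B.5), for all $\gamma$ at once. The second map gives the second bound.

**Step 4: the validation sample.** We have

$$\Gamma(t)=\|e_t\|_J^2-\frac2{|J|}\sum_{i\in J}\varepsilon_ie_t(X_i).$$

Condition on the training sample and on $\mathbf x'$. Apply the scalar Bernstein inequality, using $\max_{i\in J}|e_t(X_i)|\le|J|^{1/2}\|e_t\|_J$. Except with probability $2e^{-x}$,

$$\big|\Gamma(t)-\|e_t\|_J^2\big|\le\frac{Cx\|e_t\|_J}{\sqrt n}\le\frac12\|e_t\|_J^2+\frac{Cx^2}n .\tag{B.6}$$

For $t\le t^*$, apply the same inequality to the variables $u_t(X_i)^2$. By (B.2), except with probability $2e^{-x}$,

$$\big|\|u_t\|_J^2-\mathcal A_0(t)\big|\le\tfrac12\mathcal A_0(t)+\frac{C\bar t^{\,b-4\omega}x}n\le\tfrac12\mathcal A_0(t)+C\mathcal S_0(\bar t).\tag{B.7}$$

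**Step 5: conclusion.** Since $e_t=\Delta_t-u_t$, the bound (B.4) gives (4.5). It also gives

$$\mathcal R_\gamma(t\wedge t^*)\le2Q_\gamma(t)+C\mathcal S_\gamma(\bar t)$$

for $t\le t^*$. For $t>t^*$ the same inequality follows from (4.3).

By (B.5), $\mathcal S_\gamma(\bar t)\le CQ_\gamma(t)+\mathcal S_\gamma(\tau)$ for every $t\le t_{\max}$. This proves (4.4).

With the help of (B.7), the same argument proves (4.4) and (4.5) for $\|e_t\|_J^2$ in place of $Q_0(t)$. Finally, (B.1) shows that

$$x^2/n\le R\tau^{-2\omega}\mathcal R_0(t\wedge t^*).$$

So for $\tau_0$ large enough, (B.6) carries both bounds over to $\Gamma(t)$. ∎
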